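\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\DA}{\mathrm{DA}}

\title{Verifiability singles out deferred acceptance\\ in centralized admissions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An admission clearinghouse can earn trust by posting a notice that exposes every departure from its announced mechanism, given only observed enrollments and each student's knowledge of her own application. We ask which mechanisms admit a short notice. We place no restriction on what the notice says or how students check it, and we let the clearinghouse lie. With $n$ students, deferred acceptance can be verified with logarithmically many bits per seat category, even with overlapping reserves and transfers of unused seats. Conversely, in rich random markets, every non-wasteful mechanism that honors top priorities and has a $b$-bit notice agrees with deferred acceptance on all but $O(b+\log n)$ students. Stability is thus a consequence of verifiability. Finally, even when all scores are public, every strategy-proof mechanism that honors top priorities and is approximately Pareto efficient needs $\Omega(n)$ bits, already with four schools.
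\end{abstract}

\section{Introduction}\label{sec:intro}

When Chicago's inspector general examined more than 18,200 elementary-school admissions from 2016--17, nearly 6,900 failed the audit.\footnote{The report is quoted by \citet{GM}. \citet{SX} collect further cases from China, Sweden and the United States.} A family that sees only its own admission letter is poorly placed to find such errors. Publishing every application would expose them, at the cost of everyone's privacy. Clearinghouses in Brazil, China and India instead publish a few numbers for each category of seats. This paper asks which mechanisms can be checked from so little information.

\citet{HZ} raise this question for affirmative action. They show that verifiability and strategy-proofness lead to two versions of deferred acceptance (DA). Their analysis assumes that the published numbers are truthful cutoffs, and that each student checks that she has the best school whose cutoff she meets. Two issues remain. First, this check is equivalent to stability, so it cannot tell us whether some unstable mechanism is verifiable by other means. Second, the check is not conclusive, because a clearinghouse can implement the wrong stable outcome and pass it (Example~\ref{ex}).

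We drop both assumptions. The clearinghouse posts a \emph{notice}, which may contain anything and may be false. Each student may apply any test to the notice, her own application and her own assignment. The only aggregate information that can be trusted is the number of students enrolled in each category. A mechanism is verified if its outcome can always pass these tests and no other outcome can. We measure disclosure by the length of the notice.

Our first result is that DA can be verified with a short notice (Theorem~\ref{thm:DA}). For each category, it is enough to publish the enrollment and the identification number, score and assignment of the first student on the waitlist. This holds for overlapping eligibility, category-specific scores and chains of transfers of unused seats. It covers both mechanisms of Hu and Zhang.

Our main results are two converses. Both concern mechanisms that \emph{honor top priorities}: a student can be refused by a category only if, somewhere in the market, there are enough higher-ranked students to fill it. This is much weaker than stability. Top trading cycles (TTC), for instance, satisfies it.

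Theorem~\ref{thm:converse} treats privately known scores. In rich random markets, a $b$-bit notice implies that, with high probability, no student has justified envy toward more than $O(b)$ students in any category. If the mechanism is also non-wasteful, it agrees with DA on all but $O(b+\log n)$ students. No incentive condition is needed. A mechanism that departs from DA for a fixed share of students therefore needs a notice whose length is proportional to the number of students.

Theorem~\ref{thm:efficient} allows all scores to be public, so that they cost nothing to verify. It shows that no mechanism honoring top priorities is strategy-proof, Pareto efficient and verifiable with $o(n)$ bits. Four schools suffice, and approximate efficiency is ruled out too. If any one of strategy-proofness, efficiency and top priorities is dropped, logarithmic disclosure becomes possible. The difficulty of certifying TTC is thus shared by every mechanism with its basic properties.

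The converses start from one observation. A short notice must serve many profiles, so it says almost nothing about most students. We can then change those students' applications, and as long as enrollments are preserved, the same notice still certifies the outcome. For Theorem~\ref{thm:converse}, we change them so that a student with justified envy acquires top priority. For Theorem~\ref{thm:efficient}, we construct one profile at which two notices certify different outcomes.

Section~\ref{sec:model} presents the model and Section~\ref{sec:concept} defines verification. Section~\ref{sec:results} states the results, Section~\ref{sec:practice} discusses their use and limits, and Section~\ref{sec:conclusion} concludes. Proofs are in the appendix.

\paragraph{Related Literature}
The closest work is \citet{GT}. They study the same kind of certificate without observed enrollments, and find that DA and TTC are equally hard to verify: each needs about $n$ bits. Once enrollments are observed, we find an exponential gap between the two. Our lower bounds also apply to whole classes of mechanisms, where theirs apply to particular ones. The acyclicity test in Theorem~\ref{thm:DA} adapts their certificate for DA, which rests on the rotations of \citet{GI} and is related to the stable improvement cycles of \citet{EE}. What we add there is the reduction to one entry per category and the treatment of transfers.

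Cutoffs describe stable matchings \citep{AL} and reserve systems \citep{PSUY}. TTC has a description with one cutoff for each pair of schools \citep{LL}. A description tells a student her assignment, but does not prove that it is correct. Work on detecting deviations has largely found DA hard to certify. \citet{Mo} shows that stable strategy-proof mechanisms are transparent only if dictatorial. \citet{GM} show that detecting a deviation from DA may require pooling the information of all participants. \citet{HR} obtain transparency by changing how preferences are elicited, and \citet{SX} show that DA is credible when the entire assignment is disclosed. \citet{Va} uses certified counts for a different purpose, to discipline participants' reports.

Theorem~\ref{thm:converse} is a matching analogue of the theorem of \citet{Jo} that the competitive mechanism is the unique informationally efficient one. \citet{Se} shows that minimal messages are budget sets for a given monotonic goal. We do not fix the goal, and we use no topological assumptions. Replacing agents while preserving an outcome recalls the consistency arguments of \citet{Th} and \citet{To}, and honoring top priorities is a relative of the mutual-best axiom of \citet{Mor}. Lemma~\ref{lem:free} is a standard rectangle argument from communication complexity \citep{KN}.

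\section{The Model}\label{sec:model}

The model has the following elements:
\begin{itemize}
\item Students $1,\dots,n$, where $n\ge2$.
\item $K$ seat \emph{categories}. Category $k$ belongs to a school and has a quota $q_k\ge1$.
\item A forest on the categories. A category may have a \emph{parent} in the same school, which receives its unused seats. Let $T_k$ consist of $k$ and its descendants, and let $Q_k=\sum_{l\in T_k}q_l$.
\item For each student $i$ and category $k$, a score $x_{ik}\in\{0,\dots,X\}$, where $0$ means that $i$ is ineligible. Student $i$ \emph{outranks} $j$ at $k$ if $x_{ik}>x_{jk}$, or if $x_{ik}=x_{jk}$ and $i<j$.
\item For each student $i$, a \emph{list} $P_i$ that ranks some of the categories for which she is eligible. Being unassigned, written $\emptyset$, is worse than every listed category and better than every other.
\end{itemize}
The \emph{type} of student $i$ is $\theta_i=(P_i,x_i)$. It lies in a set $\Theta_i$, and a \emph{profile} is an element of $\prod_i\Theta_i$. Scores are \emph{public} if each $\Theta_i$ consists of all lists paired with one fixed score vector.

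\paragraph{Outcome}
An \textbf{outcome} $\mu$ assigns each student a listed category or $\emptyset$, so that the \emph{enrollments} $e_k=|\mu^{-1}(k)|$ satisfy $\sum_{l\in T_k}e_l\le Q_k$ for all $k$. Category $k$ is \emph{full} if its constraint holds with equality, which implies $e_k\ge q_k$. A student \emph{desires} $k$ if she prefers it to her assignment. An \emph{improving cycle} is a cyclic sequence of distinct students, each of whom desires the category of the next. A Pareto efficient outcome has no improving cycle.

\paragraph{Stability}
An outcome is \textbf{non-wasteful} if every desired category is full. Student $i$ has \textbf{justified envy} toward $j$ if she desires $\mu(j)$ and outranks $j$ there. An outcome is \textbf{stable} if it is non-wasteful and has no justified envy.

\paragraph{Mechanism}
A \textbf{mechanism} $\psi$ selects an outcome for each profile. It is \textbf{strategy-proof} if no student can obtain an assignment she prefers by changing her list.

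In DA, students apply down their lists. Each school processes its categories from children to parents, and each category holds its highest-ranked applicants up to its quota plus the seats passed to it. This is the greedy rule of a laminar matroid, so it is substitutable and size monotone. Hence DA is strategy-proof, and it selects the stable outcome that every student weakly prefers to all other stable outcomes \citep{Fl,HM,KTY}. If each reserved category is a child of its school's open category, DA is the mechanism that \citet{HZ} call SimFlex. Their SimOR and SimRO arise when all students list each open category just above, or just below, their reserved category at the same school.

\begin{definition}
A mechanism \textbf{honors top priorities} if, whenever a student desires a category $k$ at its outcome, at least $\max\{q_k,e_k\}$ students outrank her at $k$.
\end{definition}

The students who outrank her need not be assigned to $k$ or even list it. Without transfers, the condition says only that the top $q_k$ students at $k$ are guaranteed $k$ or something they prefer. Every stable mechanism honors top priorities. So does the TTC mechanism of \citet{AS}, in which each seat is given out by pointing to the highest-ranked remaining student.

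\section{Verifiability When the Clearinghouse Can Lie}\label{sec:concept}

The following example, adapted from \citet{HZ}, shows that cutoffs can hide a deviation even when they accurately describe the implemented outcome.

\begin{example}\label{ex}
Schools $s$ and $s'$ each have one open seat and one reserved seat that reverts to open if unused. One exam ranks the students $1,2,3,4$ in that order. Student 1 wants only $s$, and student 2 wants only $s'$. Student 3 is the only one eligible for the reserved seat at $s$, but prefers $s'$. Student 4 is the only one eligible for the reserved seat at $s'$, but prefers $s$. Students 3 and 4 accept both schools and list a school's open seats before its reserved seat.

DA gives everyone an open seat at her favorite school. Suppose that the clearinghouse instead puts students 3 and 4 in their reserved seats. The open cutoffs are then the scores of students 1 and 2. Everyone has the best category whose cutoff she meets, so nobody objects.
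\end{example}

We therefore ask that no wrong outcome be able to pass.

\begin{definition}\label{def:protocol}
A \textbf{$b$-bit protocol} is a set of at most $2^b$ \textbf{notices}. Each notice $M$ specifies an enrollment vector $e^M$ and, for each student $i$, a set $A_i^M$ of pairs of a type and an assignment that she accepts. An outcome $\mu$ \textbf{passes} $M$ at $\theta$ if its enrollment vector is $e^M$ and $(\theta_i,\mu(i))\in A_i^M$ for all $i$. The protocol \textbf{verifies} $\psi$ if, at every profile $\theta$, the outcome $\psi(\theta)$ passes some notice and no other outcome passes any notice.
\end{definition}

The protocol is fixed in advance, and the clearinghouse chooses which notice to post. The sets $A_i^M$ are arbitrary. A notice can contain cutoffs, prices or names, and different students can perform different checks. Private explanations from the clearinghouse add nothing, since we can let $A_i^M$ contain every pair that some explanation would persuade $i$ to accept. Observing enrollments plays the role that observing market clearing plays in price theory. A school can count its students without knowing anyone's list or scores.

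The next lemma says that a short notice leaves most students unconstrained.

\begin{lemma}\label{lem:free}
Let a $b$-bit protocol verify $\psi$. Let types be drawn independently, and let $G$ be a set of profiles with probability at least $\delta>0$. For each student, mark any number of sets of types, each with probability at least $p>0$. Then there are a notice $M$, a nonempty set $F\subseteq G$, and a set $R$ of at most
\[
\sigma=\frac{b\ln2+\ln(1/\delta)}{p}
\]
students with two properties. First, $\psi(\theta)$ passes $M$ at every $\theta\in F$. Second, for every $i\notin R$, each of her marked sets contains $\theta_i$ for some $\theta\in F$.
\end{lemma}

\section{Verifiable Mechanisms}\label{sec:results}

\subsection{A Short Notice for Deferred Acceptance}

Fix a stable outcome $\mu$, and let $W$ be the set of categories that someone desires. The \emph{head} $w_k$ of $k\in W$ is the highest-ranked student who desires $k$.

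A seat vacated in category $l$ is passed upward until it reaches a category that someone desires. Let $a(l)$ be the first member of $W$ on the path from $l$ to its root, counting $l$ itself. Put $a(l)=*$ if there is none, and put $a(\emptyset)=*$. The \textbf{vacancy map} sends $k\in W$ to
\[
v(k)=a(\mu(w_k)).
\]
It records where the next vacancy would appear if $k$ admitted its head.

\begin{lemma}\label{lem:vacancy}
A stable outcome is the DA outcome if and only if its vacancy map has no cycle. A fixed point counts as a cycle.
\end{lemma}

A \textbf{waitlist notice} states the enrollment of each category. For some categories it also names a head and states her score there and her assignment. The notice must satisfy three conditions that anyone can check: the enrollments are feasible, every category with a named head is full, and the vacancy map computed from the notice has no cycle. Each student checks the following.
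\begin{enumerate}
\item[(a)] Her assignment is her best listed category among those that have no named head or whose named head she outranks. It is $\emptyset$ if there is no such category.
\item[(b)] If she is named as the head of $k$, the stated score and assignment are hers, and she desires $k$.
\end{enumerate}

\begin{theorem}\label{thm:DA}
Waitlist notices verify DA. They require at most
\[
K\left\lceil\log_2\bigl((n+1)^2(X+1)(K+1)\bigr)\right\rceil
\]
bits.
\end{theorem}

In Example~\ref{ex}, the deviation leaves student 3 at the head of the open category of $s$, while she holds a reserved seat there that nobody desires. The vacancy map has a fixed point. Any attempt to conceal it makes some check fail.

\subsection{Characterization of Verifiable Mechanisms}

We now show that DA is essentially the only mechanism with a short notice. This cannot hold at every single profile. One can alter DA at one profile $\theta^*$, add a special notice for $\theta^*$, and have every other notice name a student whose type differs from her type in $\theta^*$. We therefore draw the profile at random. The mechanism and the protocol may depend on the distribution.

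Fix score levels $\bar x_k\ge1$. A \emph{$k$-specialist} is eligible only for $k$, lists $k$, and scores at least $\bar x_k$ there. A \emph{null student} is ineligible everywhere. A random market is \textbf{$(p,\eta)$-rich} if types are independent and the following conditions hold.
\begin{enumerate}
\item[(R1)] Each student is null with probability at least $p$ and, for each $k$, is a $k$-specialist with probability at least $p$.
\item[(R2)] With probability at least $1-\eta$, for every $k$ at most $q_k$ students score $\bar x_k$ or more at $k$.
\item[(R3)] Given her scores, a student who is eligible for $k$ lists only $k$ with probability at least $p$.
\end{enumerate}
Types need not be identically distributed, and the rest of their distribution is unrestricted. For example, fix $K$, let quotas be proportional to $n$, and draw scores and lists uniformly with $X$ a sufficiently large constant. Then $p$ is a constant and $\eta$ is exponentially small. A single exam score combined with random eligibility works as well.

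\begin{theorem}\label{thm:converse}
Let $\psi$ honor top priorities and be verified by a $b$-bit protocol. Consider a $(p,\eta)$-rich market, fix $\delta\in(0,1)$, and let $\sigma=(b\ln2+\ln(1/\delta))/p$.
\begin{enumerate}
\item[(1)] With probability at least $1-\eta-\delta$, no student has justified envy toward more than $\sigma$ students in any category.
\item[(2)] If $\psi$ is also non-wasteful, then with probability at least $1-\eta-2\delta$, $\psi$ and DA give the same assignment to all but at most
\[
\frac{5K^2\sigma+8K\ln(Kn^2/\delta)}{p}
\]
students.
\end{enumerate}
\end{theorem}

Part (1) does not use (R3). It therefore applies to an arbitrary market after a small random share of its students is replaced by null students and by specialists with scores above everyone else's.

For fixed $K$, $p$ and $\delta$, the bound in part (2) is $O(b+\log n)$. Theorems~\ref{thm:DA} and~\ref{thm:converse} together give a sharp divide among non-wasteful mechanisms that honor top priorities. DA needs logarithmic disclosure, while a mechanism that is likely to differ from DA for a fixed share of students needs $\Omega(n)$ bits. The assignments in part (2) are categories, so the conclusion covers seat types as well as schools.

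The intuition is as follows. Suppose that $j$ is refused by $k$ although she outranks many of its students. The refusal is legitimate only if many students assigned elsewhere outrank her at $k$. Enrollments reveal nothing about those students' scores at $k$, so the notice has to vouch for them one by one.

\subsection{Efficient and Strategy-proof Mechanisms}

The proof of Theorem~\ref{thm:converse} varies students' scores, which is impossible if a complete merit list is published. We now show that efficient strategy-proof mechanisms remain hard to verify in that case. Assume that each school has one category, and call the top $q_s$ students at school $s$ its \emph{owners}.

\begin{theorem}\label{thm:efficient}
There is an absolute constant $c>0$ with the following property. Let scores be public. Suppose that four schools each have at least $3q$ seats, that each has as many owners as seats, and that their owners are distinct and eligible at all four. Let $\psi$ be strategy-proof, honor top priorities, and never select an outcome with more than $g$ disjoint improving cycles. If a $b$-bit protocol verifies $\psi$, then
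\[
b+g+1\ \ge\ cq .
\]
In particular, $b\ge cq-1$ if $\psi$ is Pareto efficient.
\end{theorem}

With a fixed number of schools and capacities proportional to $n$, the bound is $\Omega(n)$. This order is tight, because publishing all lists takes $O(n)$ bits. The theorem assumes neither anonymity nor non-bossiness. We have not tried to optimize $c$, and the value given by the proof is very small.

The proof considers markets in which the owners of three schools compete for a fourth, popular school. Efficiency determines how many owners of each school get in. Strategy-proofness forces a short notice to treat most students as choosing from fixed sets of schools. We then vary the three numbers in a zigzag pattern, and find two notices whose differences can be made to cancel in every school's enrollment. At the resulting profile, two different outcomes pass.

None of the three requirements can be dropped. DA is strategy-proof and honors top priorities. Serial dictatorship is strategy-proof and efficient, and Theorem~\ref{thm:DA} applies to it because it is DA for a common ranking. The remaining case is as follows.

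\begin{proposition}\label{prop:notSP}
With public scores and one category per school, some Pareto efficient mechanism honors top priorities and is verified with $O(K^2\log n)$ bits.
\end{proposition}

\section{Implications for Admission Clearinghouses in Practice}\label{sec:practice}

\textit{What to publish.} A cutoff is usually the score of the last student admitted. Theorem~\ref{thm:DA} suggests publishing the score of the first student refused, with her examination number and her assignment. This reveals information about at most one student per category, however many seats there are. It also rules out deviations such as the one in Example~\ref{ex}.

\textit{The cost of group precedence.} With one exam, no transfers and no group precedence, DA is a serial dictatorship. It is then efficient, strategy-proof and easy to verify. Now let four schools each give precedence to a different group that is large enough to fill it, while remaining open to all. The hypothesis of Theorem~\ref{thm:efficient} holds, and no mechanism that honors this precedence keeps all three properties.

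\textit{Limits.} We take scores and eligibility as authentic, and we assume that students perform their checks. The lower bounds concern deterministic checks in which enrollments are the only trusted counts. They do not cover a trusted auditor who certifies other statistics, or cryptographic proofs \citep{CFG}. Finally, (R1) requires that a student can be eligible for a reserved category alone. This happens when reserved seats have a lower qualifying mark, but not in the model of \citet{HZ}, where everyone is eligible for open seats. Theorem~\ref{thm:DA} needs no such condition.

\section{Conclusion}\label{sec:conclusion}

Stability is usually adopted as a standard of fairness, and cutoffs are then a convenient way to explain it. We have shown that the reasoning also runs in the other direction. If a clearinghouse must honor top priorities and prove its outcome with little disclosure, then in rich markets it must be nearly stable and, if it wastes no seats, nearly identical to DA. Publishing all scores does not make efficient strategy-proof mechanisms verifiable. It remains open how many additional audited counts such mechanisms would need.

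\appendix
\section{Proofs}

\subsection{Proofs for Section \ref{sec:concept}}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:free}}]
For each $\theta\in G$, choose a notice that $\psi(\theta)$ passes. Some notice $M$ is chosen on a set $F$ with probability at least $\delta2^{-b}$. Let $R$ consist of the students with a marked set that contains their type at no profile in $F$. By independence,
\[
\delta2^{-b}\le\Pr(F)\le(1-p)^{|R|}\le \exp(-p|R|).\qedhere
\]
\end{proof}

\subsection{Proofs for Section \ref{sec:results}}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:vacancy}}]
For every assignment $l$ and category $h$, $a(l)\in T_h$ implies $l\in T_h$. The converse holds when $h\in W$.

\underline{A cycle implies $\mu\ne\DA(\theta)$.} The categories on a cycle have distinct successors, so they have distinct heads. Move $w_k$ to $k$ for every $k$ on the cycle. Since $v$ permutes the cycle, the number of students moving to a category in $T_h$ is the number of $k$ on the cycle with $v(k)\in T_h$. This is at most the number moving from a category in $T_h$, with equality if $h\in W$. So the new assignment is feasible, and all categories in $W$ remain full. No student desires a new category, and each $w_k$ outranks everyone who still desires $k$. The new outcome is therefore stable and Pareto dominates $\mu$.

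\underline{$\mu\ne\DA(\theta)$ implies a cycle.} Let $\nu=\DA(\theta)$, and call $i$ a \emph{mover} if $\nu(i)\ne\mu(i)$. Movers prefer $\nu$, so they move to categories in $W$. For $k\in W$, let $\mathrm{in}_k$ count the movers with $\nu(i)=k$. For $k\in W\cup\{*\}$, let $\mathrm{out}_k$ count those with $a(\mu(i))=k$. Each $k\in W$ is full at $\mu$, so the change in the enrollment of $T_k$ satisfies
\[
\Delta_k=\sum_{h\in W\cap T_k}(\mathrm{in}_h-\mathrm{out}_h)\le0 .
\]
Summing over the members of $W$ with no proper ancestor in $W$ gives $\mathrm{out}_*\le0$. Hence $\mathrm{out}_*=0$.

Suppose that $w_k$ is not a mover. She then desires $k$ at $\nu$, so $k$ is full at $\nu$ and $\Delta_k=0$. She also outranks any mover to $k$, so stability of $\nu$ gives $\mathrm{in}_k=0$. It follows that $\mathrm{out}_k$ is the sum of $\Delta_h$ over the topmost members $h$ of $(W\cap T_k)\setminus\{k\}$. Hence $\mathrm{out}_k=0$.

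Thus $\mathrm{out}_k>0$ implies that $w_k$ is a mover, so that $v(k)\in W$ and $\mathrm{out}_{v(k)}>0$. Since some mover exists, $v$ can be iterated forever within $W$, and it has a cycle.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:DA}}]
By stability and Lemma~\ref{lem:vacancy}, the DA outcome passes the notice that names its true heads.

Conversely, let $\mu$ pass a waitlist notice. By (b), every named head desires her category, and her stated data are correct. Suppose that $i$ desires $k$. By (a), $k$ has a named head whom $i$ does not outrank. So $k$ is full. Also by (a), every student assigned to $k$ outranks that head, and hence outranks $i$. Thus $\mu$ is stable, and the named heads are exactly its true heads. Its vacancy map therefore has no cycle, and Lemma~\ref{lem:vacancy} gives $\mu=\DA(\theta)$.

For each category, the notice records an enrollment, a name or a blank, a score and an assignment. This gives the bound on its length.
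\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:converse}}]
\underline{Part (1).} Let $G$ be the set of profiles at which the event in (R2) holds and the conclusion fails. Suppose that $\Pr(G)\ge\delta$. For each student, mark the null type and, for each $l$, the set of $l$-specialist types. Take $M$, $F$ and $R$ from Lemma~\ref{lem:free}.

At a profile in $F$, fewer than $q_l$ students outrank an $l$-specialist at $l$. Since $\psi$ honors top priorities, she is assigned to $l$. Hence every $i\notin R$ accepts, under $M$, some $l$-specialist type paired with $l$, for every $l$. She also accepts the null type paired with $\emptyset$.

Choose $\theta\in F$ and let $\mu=\psi(\theta)$. Some student $j$ desires a category $k$ and outranks $m>\sigma$ of the students assigned to it. Define $\theta'$ as follows. Keep the types of $j$, of the students in $R$, and of the students assigned to $k$. Give every other student $i$ a $\mu(i)$-specialist type that she accepts with $\mu(i)$, or the null type if $\mu(i)=\emptyset$.

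The outcome $\mu$ passes $M$ at $\theta'$, so $\psi(\theta')=\mu$. Student $j$ still desires $k$. All replaced students are ineligible for $k$, so at most $|R|+e_k-m<e_k$ students outrank her there. This contradicts the assumption that $\psi$ honors top priorities. Hence $\Pr(G)<\delta$.

\underline{Part (2).} Let $\mu=\psi(\theta)$ and $\nu=\DA(\theta)$, and suppose that the conclusion of part (1) holds at $\theta$. For $\lambda\in\{\mu,\nu\}$, let $S_k^\lambda$ be the set of eligible students who outrank everyone who desires $k$ at $\lambda$. It is a top segment of the ranking at $k$.

Let $E$ be the set of students whom $\mu$ assigns to some $k$ although they are not in $S_k^\mu$. The highest-ranked student who desires $k$ has justified envy toward all such students in $k$, so $|E|\le K\sigma$. For both choices of $\lambda$, each $i\notin E$ receives her best listed category among those with $i\in S_k^\lambda$, or $\emptyset$ if there is none.

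Let $(\lambda,\lambda')$ be $(\mu,\nu)$ or $(\nu,\mu)$, and let $Z=\{k:S_k^\lambda\supsetneq S_k^{\lambda'}\}$. Every $k\in Z$ is desired at $\lambda'$, and so is full at $\lambda'$. Enlarge $Z$ to $Z^*$ by repeatedly adding any category that is not desired at $\lambda$ and whose parent is already included. Then
\[
S_l^\lambda\supseteq S_l^{\lambda'}\ \text{ for }l\in Z^*,\qquad S_l^\lambda\subseteq S_l^{\lambda'}\ \text{ for }l\notin Z^*.
\]
So a student outside $E$ who is placed in $Z^*$ by $\lambda'$ is also placed in $Z^*$ by $\lambda$.

Each connected component of $Z^*$ in the forest has the form $T_k\setminus\bigcup_hT_h$. Here $k\in Z$, the subtrees $T_h$ are disjoint, and each $h$ is desired and hence full at $\lambda$. The enrollment of the component is at most $Q_k-\sum_hQ_h$ under $\lambda$, and at least this number under $\lambda'$. Thus $\lambda$ places no more students in $Z^*$ than $\lambda'$ does.

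It follows that at most $|E|$ students outside $E$ are placed in $Z^*$ by $\lambda$ but not by $\lambda'$. For $k\in Z$, these include all students outside $E$ who list only $k$ and lie in $S_k^\lambda\setminus S_k^{\lambda'}$. We conclude that, for every $k$, the symmetric difference $D_k$ of $S_k^\mu$ and $S_k^\nu$ contains at most $2K\sigma$ students who list only $k$.

Each $D_k$ is an interval of eligible students in the ranking at $k$. Condition on all scores, and put $\ell_0=8\ln(Kn^2/\delta)/p$. By (R3) and Chernoff's bound, a given interval of length $\ell\ge\ell_0$ contains fewer than $p\ell/2$ students who list only $k$ with probability at most $\exp(-p\ell/8)\le\delta/(Kn^2)$. There are at most $Kn^2$ intervals. So, outside a further event of probability at most $\delta$, we have $|D_k|\le\max\{\ell_0,4K\sigma/p\}$ for all $k$.

Students outside $E\cup\bigcup_kD_k$ have the same assignment under $\mu$ and $\nu$. The size of this union is at most $K\sigma+K\ell_0+4K^2\sigma/p$, which is within the stated bound.
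\end{proof}

The proof of Theorem~\ref{thm:efficient} uses a combinatorial lemma. Let $U=\{2,3,4\}$.

\begin{lemma}\label{lem:zigzag}
There are a finite set $Y\subset[0.6,0.9]^U$ and $\gamma>0$ with the following property. Whenever each point of $Y$ is labeled with an ordering of $U$, there are an ordering $(u,v,w)$ and points $y^1,\dots,y^{2L}\in Y$ with that label such that
\[
y_u^{a+1}\ge y_u^a+\gamma\ \text{ and }\ y_v^{a+1}\le y_v^a-\gamma\ \text{ for all }a<2L,
\qquad
\sum_{a=1}^L\bigl(y_w^{2a-1}-y_w^{2a}\bigr)\ge2 .
\]
\end{lemma}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:zigzag}}]
Given a cube of side $\ell$ and an ordering $(u,v,w)$, put $L=\lceil4/\ell\rceil$ and $\ell'=\ell/(4L)$. A \emph{zigzag} in the cube consists of $2L$ subcubes of side $\ell'$. Subcube $a$ lies at distance $2(a-1)\ell'$ from the lower $u$-face and from the upper $v$-face. It touches the upper $w$-face if $a$ is odd, and the lower one if $a$ is even. Any choice of one point from each subcube satisfies the displayed inequalities for $\gamma\le\ell'$, because each term of the sum is at least $\ell-2\ell'\ge\ell/2$.

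Enumerate the six orderings. Place a zigzag for the first in $[0.6,0.9]^U$, a zigzag for the second in each of its subcubes, and so on for six levels. Let $Y$ be the set of centers of the smallest cubes, and let $\gamma$ be their side.

If every subcube of the first zigzag contains a point labeled with the first ordering, we are done. Otherwise, pass to a subcube with no such point, and repeat with the second ordering. Six failures would give a smallest cube whose center has no label, which is impossible.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:efficient}}]
Name the four schools $1,2,3,4$. For each $u\in U$, choose a set $I_u$ of $q$ owners of $u$ and a set $B_u$ of $q$ owners of school 1, with the sets $B_u$ disjoint. All other owners of these schools will list only their own school, and all remaining students will list nothing. Each of the $6q$ chosen students will use one of the 16 lists that rank some of the other three schools and end with her own.

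Since $\psi$ honors top priorities, every owner receives a listed school at every such profile. All four schools are therefore full. We can ignore the students whose lists are fixed, and treat the capacities as $3q,q,q,q$.

Fix $Y$ and $\gamma$ from Lemma~\ref{lem:zigzag}. Let $\varepsilon>0$ be sufficiently small, depending only on $Y$ and $\gamma$. Constants in $O(\cdot)$ depend only on $Y$, and not on $\varepsilon$.

\medskip
\underline{Step 1: One notice for each $y\in Y$.} Define the \emph{standard lists} at $y$ as follows. Students in $I_u$ list $(1,u)$. The first $\lfloor y_uq\rfloor$ students in $B_u$ list $(u,1)$, and the others list $(1)$.

We process the points of $Y$ in turn, and along the way we \emph{pin} some students to fixed lists. At $y$, students who are already pinned submit their pinned lists. Every other student independently submits her standard list with probability $1-\varepsilon$, and a uniformly random list with probability $\varepsilon$. By Markov's inequality, with probability at least $1/2$, at most $12\varepsilon q$ of them submit a nonstandard list.

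Apply Lemma~\ref{lem:free} to this event, marking each of the 16 lists of each unpinned student. We obtain a notice $M^y$ and a set of profiles $F^y$. All but at most $16(b+1)/\varepsilon$ of the unpinned students submit every list somewhere in $F^y$. Choose $\theta^y\in F^y$, and pin the exceptions to their lists in $\theta^y$.

If student $i$ submits $P$ somewhere in $F^y$, let $f_i^y(P)$ be her assignment under $\psi$ at one such profile, using $\theta^y$ whenever possible. We say that $P$ \emph{gives} her $f_i^y(P)$ at $y$.

Let $R$ be the final set of pinned students. From now on, ``unpinned'' means outside $R$. For every $y$, the function $f_i^y$ is defined at all lists if $i\notin R$. It is also defined at the pinned list if $i\in R$: either she was pinned by the end of stage $y$ and submits that list in $\theta^y$, or she was pinned later and submits every list in $F^y$.

Say that a profile \emph{clears at $y$} if the students in $R$ submit their pinned lists and $f^y$ fills each school exactly. The assignment $f^y$ then passes $M^y$, so
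\begin{equation}\label{eq:sound}
\psi=f^y\quad\text{at every profile that clears at }y.
\end{equation}

Put $r=|R|+g+1$, so that $r\le17|Y|(b+g+1)/\varepsilon$. We assume that $r\le\varepsilon q$ and derive a contradiction. This proves the theorem with $c=\varepsilon^2/(17|Y|)$. The assumption implies in particular that $q\ge1/\varepsilon$.

\medskip
\underline{Step 2: How many students can reach school 1.} Call an unpinned student in $I_u$ \emph{rich at $y$} if $(1,u)$ gives her school 1, and \emph{poor} otherwise. We claim that $y_uq+O(\varepsilon q)$ students in $I_u$ are rich at $y$. We also claim that $(u,1)$ gives school $u$ to all but $O(\varepsilon q)$ of the first $\lfloor y_uq\rfloor$ students in $B_u$.

At $\theta^y$, all but $O(\varepsilon q)$ students are unpinned and submit standard lists. Consider only these students. School $u$ is full, and at most $y_uq\le0.9q$ of them from outside $I_u$ list it. So more than $g$ students in $I_u$ remain at $u$ and desire school 1. Each of them forms an improving cycle with any student who lists $(u,1)$ and remains at school 1. Hence at most $g$ students of the latter kind remain at school 1. School $u$ therefore takes $y_uq+O(\varepsilon q)$ students from $B_u$ and $(1-y_u)q+O(\varepsilon q)$ from $I_u$. Both claims follow, because $f^y$ agrees with $\psi$ at $\theta^y$.

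\medskip
\underline{Step 3: Completing a partial profile.} Let $y,y'\in Y$, possibly equal. Fix lists for a set $J\supseteq R$ of at most $q/50$ students, using the pinned lists on $R$. Fix target enrollments that equal the capacities, or that differ from them by moving one seat between two schools. We claim that the other students can be given lists so that $f^y$ meets the target and each student outside $J$ gets her first choice under both $f^y$ and $f^{y'}$.

Start by letting every student outside $J$ list only her own school. The enrollment of each $u\in U$ under $f^y$ is then within $|J|+1$ of its target. Since $y_u,y'_u\ge0.6$, Step 2 provides at least $q/10$ students in $I_u$ who are rich at both points. It also provides at least $q/10$ unpinned students in $B_u$ to whom $(u,1)$ gives $u$ at both points. To lower the enrollment of $u$, switch students of the first kind outside $J$ to $(1,u)$. To raise it, switch students of the second kind outside $J$ to $(u,1)$. Once the three schools in $U$ meet their targets, so does school 1. This proves the claim.

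Combined with \eqref{eq:sound}, the claim shows that we cannot choose lists for unpinned students that create $g+1$ disjoint improving cycles of length at most four under $f^y$. This has two consequences.

\begin{enumerate}
\item[(i)] For distinct $h,h'\in U$, the list $(h',1,h)$ gives school 1 at $y$ to at most $g$ unpinned students in $I_h$. Otherwise, pair $g+1$ of them with poor students in $I_{h'}$ who list $(1,h')$.
\item[(ii)] There is an ordering of $U$ such that, whenever $h$ precedes $h'$, the list $(1,h',h)$ gives $h$ at $y$ to at most $g$ unpinned students in $I_h$. Indeed, draw an arc from $h$ to $h'$ when there are more than $g$ such students. A cycle of arcs would produce $g+1$ disjoint improving cycles, so the arcs are acyclic.
\end{enumerate}
Label each $y\in Y$ with an ordering as in (ii).

\medskip
\underline{Step 4: Strategy-proofness.} We claim that, for each $y$, all but $O(\varepsilon q)$ unpinned students have the following property.
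\begin{enumerate}
\item[(iii)] If some list $P'$ gives the student its first choice $h$, then no list $P$ gives her a school that $P$ ranks below $h$.
\end{enumerate}
Fix $P$, $P'$, the first choice $h$ of $P'$, and a school $h'$ that $P$ ranks below $h$. There are only boundedly many such choices. It suffices to rule out a set $J_0$ of $12r+1$ unpinned students to whom $P'$ gives $h$ and $P$ gives $h'$.

Let all students in $J_0$ submit $P'$. Use Step 3 with $J=R\cup J_0$ to obtain a profile $\theta$ at which $f^y$ assigns one student too many to $h$ and one too few to $h'$. If any one $i\in J_0$ switches to $P$, the profile clears at $y$, and $\psi$ assigns her to $h'$. By strategy-proofness, $\psi(\theta)$ cannot assign her to $h$. So no student in $J_0$ gets her first choice under $\psi(\theta)$.

For each unpinned student who does not get her first choice under $\psi(\theta)$, draw an arc from her school to her first choice. At $\theta$, the assignment $f^y$ gives every unpinned student her first choice. So at each school, the number of unpinned students who rank it first lies between its capacity minus $|R|+1$ and its capacity plus one. The number of unpinned students whom $\psi(\theta)$ assigns to it lies between its capacity minus $|R|$ and its capacity. In-degree and out-degree therefore differ by at most $|R|+1$ at each school.

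The arcs thus decompose into simple cycles and at most $4(|R|+1)$ simple paths. The cycles are disjoint improving cycles, so there are at most $g$ of them. Hence there are at most $4g+12(|R|+1)\le12r$ arcs. This contradicts $|J_0|=12r+1$.

Call a student \emph{ordinary} if she is unpinned and is not an exception to (i), (ii) or (iii) at any $y\in Y$. All but $O(\varepsilon q)$ students are ordinary. For an ordinary student in $I_h$, for $h'\in U\setminus\{h\}$, and at any $y$, these properties imply the following.
\begin{itemize}
\item If she is rich, then $(1,h',h)$ gives school 1 and $(h',1,h)$ gives $h'$.
\item If she is poor, then $(1,h',h)$ gives $h'$ or $h$. It gives $h'$ if $h$ precedes $h'$ in the label of $y$. If it gives $h$, then $(h',1,h)$ also gives $h$.
\end{itemize}

\medskip
\underline{Step 5: Comparing two notices.} Fix an ordered pair $(y,y')$. A student \emph{links} $h$ to $h'\ne h$ if some list gives her $h$ at $y$ and $h'$ at $y'$. Write $h\Rightarrow h'$ if at least $4r$ ordinary students link $h$ to $h'$. We claim that the resulting directed graph on the four schools is not strongly connected.

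Suppose that it is. Each pinned student whose assignments under $f^y$ and $f^{y'}$ differ defines an arc from the first to the second. Close that arc into a cycle with at most three arcs of the graph. Add one further cycle of the graph, with at most four arcs. We have used at most $3|R|+4\le4r$ arcs of the graph, counted with multiplicity. So we can represent them by distinct ordinary students, each submitting a list with which she provides the link.

Let $J$ consist of these students and $R$. The students in $J$ contribute the same enrollments under $f^y$ and $f^{y'}$, but some of them are assigned differently. By Step 3, their lists extend to a profile that clears at both $y$ and $y'$. This contradicts \eqref{eq:sound}.

\medskip
\underline{Step 6: The contradiction.} Take $(u,v,w)$ and $y^1,\dots,y^{2L}$ from Lemma~\ref{lem:zigzag}, and consider a pair $(y^a,y^{a'})$ with $a<a'$.

By Step 2, at least $\gamma q-O(\varepsilon q)\ge4r$ ordinary students in $I_u$ are poor at $y^a$ and rich at $y^{a'}$. Their lists $(1,u)$, $(1,v,u)$ and $(1,w,u)$ show that
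\[
u\Rightarrow1,\qquad v\Rightarrow1,\qquad w\Rightarrow1 .
\]
Likewise, at least $4r$ ordinary students in $I_v$ are rich at $y^a$ and poor at $y^{a'}$. Their lists $(1,v)$ and $(1,w,v)$ show that
\[
1\Rightarrow v,\qquad1\Rightarrow w .
\]
Either $1\Rightarrow u$ or $w\Rightarrow u$ would make the graph strongly connected. By Step 5, for every such pair, fewer than $4r$ ordinary students link 1 to $u$, and fewer than $4r$ link $w$ to $u$.

Now consider an ordinary student in $I_w$ who is rich at $y^a$, poor at $y^{a'}$ and rich at $y^{a''}$, where $a<a'<a''$. If $(1,u,w)$ gives her $u$ at $y^{a'}$, she links 1 to $u$ for the pair $(y^a,y^{a'})$. Otherwise, $(u,1,w)$ gives her $w$ at $y^{a'}$ and $u$ at $y^{a''}$, so she links $w$ to $u$ for the pair $(y^{a'},y^{a''})$. Since $2L\le|Y|$, there are only $O(\varepsilon q)$ such students in total.

Hence all but $O(\varepsilon q)$ students in $I_w$ change from rich to poor at most once along the sequence. If $N_a$ is the number of students in $I_w$ who are rich at $y^a$, then
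\[
\sum_{a=1}^L(N_{2a-1}-N_{2a})\le q+O(\varepsilon q).
\]
By Step 2 and Lemma~\ref{lem:zigzag}, the same sum is at least $2q-O(\varepsilon q)$. This is impossible for small $\varepsilon$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:notSP}}]
Number the schools $1,\dots,K$. An option of student $i$ is a listed school or $\emptyset$. Call it \emph{allowed} if she weakly prefers it to every school of which she is an owner. Put $H=n^2(2n)^K+1$. Give $\emptyset$ weight zero, and give a listed school $k$ the weight
\[
\omega_i(k)=H\cdot\#\{\text{options that $i$ ranks below }k\}+i\,(2n)^k .
\]
The mechanism maximizes total weight over outcomes that use only allowed options. Such an outcome exists: give each student her best listed school among those she owns, or $\emptyset$ if there is none. The mechanism honors top priorities. It is Pareto efficient because the second terms of the weights always sum to less than $H$.

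The optimum is unique. Otherwise, decomposing the difference between two optima gives a nontrivial reassignment of zero net weight in which each school gains at most one student and loses at most one. The second terms then change by $\sum_kd_k(2n)^k$, where the integers $d_k$ satisfy $|d_k|\le n$ and are not all zero. This change is nonzero and smaller than $H$ in absolute value, so the first terms cannot cancel it.

The problem is a transportation problem. A basic optimal dual solution gives nonnegative integer prices $\pi_k$, each a signed sum of $O(K)$ weights and hence of length $O(K\log n)$. The notice states these prices and feasible enrollments in which every school with a positive price is full. Each student checks that her assignment maximizes $\omega_i(k)-\pi_k$ over her allowed options, with $\pi_\emptyset=0$. By complementary slackness, the optimum passes such a notice, and every outcome that passes is optimal.
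\end{proof}

\end{document}
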